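\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=purple]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kb}{\bar{k}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}

\title{Quadratic Euler Characteristic of Symmetric Powers of Curves
  via Zeros of a $1$-Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

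\begin{abstract}
  We give a short proof of Br\"oring and Viergever's formula for the
  quadratic Euler characteristic of the symmetric powers of a smooth,
  projective curve. A $1$-form with simple zeros on the curve induces one
  on its $n$-th symmetric power, and the quadratic count of the zeros of the
  second is the $n$-th exterior power of that of the first. The formula then
  follows from the quadratic Poincar\'e-Hopf Theorem, by the same argument
  in every characteristic other than two.
\end{abstract}

\tableofcontents
\phantomsection
\addcontentsline{toc}{section}{Introduction}

\section*{Introduction}
Let $k$ be a field of characteristic different from $2$. Motivic homotopy
theory lifts the Euler characteristic of a smooth, projective $k$-scheme $X$
to a class $\chi(X/k)$ in the Grothendieck-Witt ring $\GW(k)$. This
\textit{quadratic Euler characteristic} goes back to Hoyois \cite{Hoyois}.
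Over the real numbers, its rank and signature are the Euler characteristics
of the complex and the real points of $X$, see Levine \cite{Levine}.

This note gives a new proof of the following result, which refines
Macdonald's computation \cite{Macdonald} over the complex numbers.

\begin{theorem}[Br\"oring-Viergever, {\cite[Theorem 1]{BV}}]\label{main}
  Suppose that $C$ is a smooth, projective curve of genus $g$ over $k$ and
  that $n\geq 1$. For $n=2m$, the following identities hold in $\GW(k)$:
  \begin{align*}
    \chi(\Sym^nC/k)
    &= \sum_{i=0}^m\binom gi\langle -1\rangle^i
       +\frac12\left(\binom{2g-2}{n}-\sum_{i=0}^m\binom gi\right)H\\
    &= \frac12\left(\binom{2g-2}{n}+(-1)^m\binom{g-1}{m}\right)
       \langle 1\rangle\\
    &\quad+\frac12\left(\binom{2g-2}{n}-(-1)^m\binom{g-1}{m}\right)
       \langle -1\rangle .
  \end{align*}
  For odd $n$,
  \[
    \chi(\Sym^nC/k)=-\frac12\binom{2g-2}{n}H .
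  \]
  Here $\langle a\rangle$ is the class of $x\mapsto ax^2$, and
  $H=\langle 1\rangle+\langle -1\rangle$.
\end{theorem}

\begin{rem}
  We obtain these formulas as the coefficients of the single identity
  \begin{equation}\label{series}
    \sum_{n\geq 0}\chi(\Sym^nC/k)\,t^n
    =(1-t)^{g-1}\bigl(1-\langle -1\rangle t\bigr)^{g-1}
    \quad\text{in }\GW(k)[[t]].
  \end{equation}
  In this form, the result also shows directly that $C$ is compatible with
  the power structure of Pajwani and P\'al \cite{PP}, see
  Section~\ref{sec:power}.
\end{rem}

The idea of the proof is to count the zeros of one differential form. For
$g\geq 1$, take a regular $1$-form $\omega$ on $C$ with $2g-2$ simple zeros.
It induces a $1$-form $\omega_n$ on $\Sym^nC$ whose zeros are the
$n$-element subsets of the zeros of $\omega$. This accounts for the number
$\binom{2g-2}{n}$. Weighting the zeros by their Hessians gives quadratic
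forms $q(\omega)$ and $q(\omega_n)$, and the same description of the zeros
shows that
\[
  q(\omega_n)\cong\Lambda^nq(\omega).
\]
Since $q(\omega)$ is hyperbolic, the Poincar\'e-Hopf Theorem turns this into
\eqref{series}.

In \cite{BV}, the theorem is proved in characteristic zero by constructing a
basis of the middle Hodge cohomology of $\Sym^nC$, computing its cup products
and traces, and taking the rank from \cite{Macdonald}. Positive
characteristic is reached by lifting $C$ and proving a specialisation result
for $\chi$ with the six functor formalism and Hermitian K-theory. None of
these steps is needed below. Both proofs start from the Motivic Gauss-Bonnet
Theorem of Levine and Raksit \cite{LR}. We evaluate it through local indices,
where \cite{BV} evaluates it through Hodge cohomology.

The ingredients of our argument are known. Levine \cite{Levine} computes
quadratic Euler characteristics from zeros of differentials in his
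Riemann-Hurwitz formula, and the local indices are those of Kass and
Wickelgren \cite{KW}. The form $\omega_n$ and the description of its zeros are
classical, see Milne \cite[Section 5]{Milne} and compare Mattuck and Mayer
\cite{MM}. It is also standard to describe exterior powers of a trace form by
subsets of geometric points. What we add is the isometry above
(Proposition~\ref{prop:exterior}) and its use to prove Theorem~\ref{main}.

In related work, Pajwani, Rohrbach and Viergever \cite{PRV} treat curves of
genus $0$ and $1$ in characteristic zero. P\'al \cite{Pal} uses intersection
cohomology to handle symmetric powers of all varieties over fields containing
$\overline{\Q}$. An independent proof of Theorem~\ref{main} by Pepin Lehalleur
and Taelman is announced in \cite{BV}; we have not seen that argument.

\subsection*{Notation and Conventions}
Curves are geometrically connected. For a smooth, projective curve $C$, the
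quotient $\Sym^nC=C^n/S_n$ is smooth and projective of dimension $n$, and it
parametrises the effective divisors of degree $n$ on $C$, see
\cite[Section 3]{Milne}. For any $r\in\Z$, the symbol $\binom rn$ means the
coefficient of $t^n$ in $(1+t)^r$.

We identify quadratic forms with symmetric bilinear forms. A bilinear form
$h$ on a vector space $V$ induces the form
\[
  \Lambda^nh(v_1\wedge\dots\wedge v_n,\,w_1\wedge\dots\wedge w_n)
  =\det\bigl(h(v_i,w_j)\bigr)
\]
on $\Lambda^nV$. The wedge products of the $n$-element subsets of an
orthogonal basis of $V$ form an orthogonal basis of $\Lambda^nV$. Hence, if
$h$ is diagonal with entries $a_1,\dots,a_r\in k^\times$, then
\begin{equation}\label{lambda}
  \sum_{n\geq 0}(-1)^n(\Lambda^nh)\,t^n
  =\prod_{i=1}^r\bigl(1-\langle a_i\rangle t\bigr)
  \quad\text{in }\GW(k)[t].
\end{equation}

\section{Quadratic Euler Characteristic and Zeros of $1$-Forms}
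This section recalls the general results that we use. We refer to
\cite[Section 1]{Levine} for the definition of $\chi$ and for three basic
facts: $\chi$ commutes with field extensions, $\GW(k)$ does not change on
passing to the perfect closure of $k$, and
$\chi(\PP^n/k)=\sum_{i=0}^n\langle -1\rangle^i$.

Assume that $k$ is perfect, and put $G=\Gal(\kb/k)$. Let $X$ be a smooth,
projective $k$-scheme of pure dimension $d\geq 1$, and let $\alpha$ be a
regular $1$-form on $X$. Near a zero $z$ of $\alpha$, write
$\alpha=\sum_jf_j\,dy_j$ in local coordinates. The matrix
$\bigl(\partial f_j/\partial y_i(z)\bigr)$ defines a bilinear form $h_z$ on
$T_zX$, the \emph{Hessian}. It is independent of the coordinates, being the
class of $\alpha$ in
$\mathfrak m_z\Omega_X/\mathfrak m_z^2\Omega_X=T_z^*X\otimes T_z^*X$. The
zero is \emph{simple} if $h_z$ is non-degenerate.

\begin{defn}
  Suppose that all zeros of $\alpha$ are simple. Consider the orthogonal sum
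  of $\kb$-lines
  \[
    V(\alpha)=\bigoplus_{z\in X(\kb),\ \alpha(z)=0}
    \bigl(\Lambda^dT_zX,\ \Lambda^dh_z\bigr).
  \]
  The group $G$ acts semilinearly on $V(\alpha)$, compatibly with the form.
  We write $q(\alpha)$ for the quadratic form over $k$ obtained by Galois
  descent, that is, the restriction of the form to $V(\alpha)^G$.
\end{defn}

The geometric zeros above a closed point $z$ correspond to the embeddings
$k(z)\to\kb$ over $k$, and the sum of these embeddings is the field trace.
Thus
\begin{equation}\label{indices}
  q(\alpha)=\sum_{z\text{ closed},\ \alpha(z)=0}
  \Tr_{k(z)/k}\langle\det h_z\rangle\quad\text{in }\GW(k).
\end{equation}

\begin{theorem}[Quadratic Poincar\'e-Hopf, \cite{LR,Levine,BW}]\label{PH}
  Let $X$ be as above.
  \begin{enumerate}
  \item[(a)] If $\alpha$ is a regular $1$-form on $X$ all of whose zeros are
    simple, then $\chi(X/k)=(-1)^dq(\alpha)$ in $\GW(k)$.
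  \item[(b)] If $d$ is odd, then $\chi(X/k)\in\Z\cdot H$.
  \end{enumerate}
\end{theorem}

\begin{rem}
  Part (b) is in \cite[Corollary 8.7]{LR}. In the literature, part (a) is
  phrased in terms of the Chow-Witt Euler class $e$ and the pushforward along
  $p\colon X\to\Spec k$:
  \[
    \chi(X/k)=p_*e(T_X)=(-1)^dp_*e(\Omega_X)=(-1)^dq(\alpha).
  \]
  Here $\Omega_X$ carries the relative orientation
  $\mathcal Hom(\det T_X,\det\Omega_X)=(\det\Omega_X)^{\otimes2}$. The first
  equality is the Motivic Gauss-Bonnet Theorem \cite[Theorem 8.4]{LR}. The
  second is Levine's formula $e(E)=(-1)^{\operatorname{rank}E}e(E^\vee)$,
  see \cite[Introduction]{Levine}. The third says that the Euler number of a
  relatively oriented bundle is the sum of the local indices of a section
  with isolated zeros \cite[Theorem 1.1 and Corollary 1.4]{BW}. At a simple
  zero, the index is the trace of the class of the Jacobian determinant
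  \cite{KW}, so this sum is \eqref{indices}.
\end{rem}

\section{Proof of Theorem \ref{main}}
We may assume that $k$ is infinite and perfect. Indeed, the map
$\GW(k)\to\GW(k(s))$ is injective, because anisotropic forms stay anisotropic
over a rational function field, so we can replace $k$ by the perfect closure
of $k(s)$.

Let $\pi\colon C^n\to\Sym^nC$ be the quotient map, let
$\pr_i\colon C^n\to C$ be the projections, and let $\omega$ be a non-zero
regular $1$-form on $C$. The next lemma and its proof by Newton's identities
are classical, see \cite[Proposition 5.3]{Milne}.

\begin{lemma}\label{lem:zeros}
  There is a regular $1$-form $\omega_n$ on $\Sym^nC$ with
  $\pi^*\omega_n=\sum_i\pr_i^*\omega$. It vanishes at a divisor
  $D\in(\Sym^nC)(\kb)$ if and only if $D\leq\dv(\omega)$.
\end{lemma}

\begin{proof}
  The map $\pi$ is generically a Galois cover with group $S_n$, so the
  invariant form $\sum_i\pr_i^*\omega$ descends to a rational $1$-form
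  $\omega_n$. Its regularity and vanishing at $D=\sum_xn_xx$ can be checked
  over $\kb$, in the completed local ring at $D$. The addition map
  $\prod_x\Sym^{n_x}C\to\Sym^nC$ is \'etale at $(n_xx)_x$ and pulls $\omega_n$
  back to the sum of the forms $\omega_{n_x}$ on the factors. We may
  therefore assume that $D=nx$.

  Choose a local parameter $y$ at $x$, write $\omega=\sum_{j\geq0}c_jy^j\,dy$,
  and put $y_i=\pr_i^*y$. The completed local ring at $D$ is
  $\kb[[e_1,\dots,e_n]]$, where
  \[
    \prod_{i=1}^n(1-y_iu)=1+e_1u+\dots+e_nu^n .
  \]
  Set $\tau_j=\sum_iy_i^j\,dy_i$. Logarithmic differentiation, with $u$ held
  constant, gives
  \[
    \sum_{j\geq0}\tau_ju^{j+1}
    =-\frac{u\,de_1+\dots+u^n\,de_n}{1+e_1u+\dots+e_nu^n}.
  \]
  So $\tau_j$ is a polynomial $1$-form in $e_1,\dots,e_n$, homogeneous of
  weight $j+1$ when $e_i$ and $de_i$ have weight $i$. Consequently
  $\omega_n=\sum_jc_j\tau_j$ converges and is regular at $D$. Setting all
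  $e_i$ equal to zero, we find that its value at $D$ is
  \[
    -(c_0\,de_1+\dots+c_{n-1}\,de_n).
  \]
  This is zero exactly when $\omega$ vanishes to order at least $n$ at $x$.
\end{proof}

\begin{prop}\label{prop:exterior}
  If all zeros of $\omega$ are simple, then so are all zeros of $\omega_n$,
  and there is an isometry $q(\omega_n)\cong\Lambda^nq(\omega)$ over $k$.
\end{prop}

\begin{proof}
  Let $Z\subset C(\kb)$ be the set of zeros of $\omega$, so that
  $V(\omega)=\bigoplus_{x\in Z}(T_xC,h_x)$. By Lemma~\ref{lem:zeros}, the
  geometric zeros of $\omega_n$ are the $n$-element subsets $D\subset Z$.
  The map $\pi$ is \'etale at any ordering of such a $D$, and the inverse of
  its differential gives an embedding
  \[
    \iota_D\colon T_D\Sym^nC\xrightarrow{\ \sim\ }
    \bigoplus_{x\in D}T_xC\subset V(\omega).
  \]
  This does not depend on the ordering, since $\pi$ is $S_n$-invariant. The
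  $i$-th summand of $\pi^*\omega_n=\sum_i\pr_i^*\omega$ involves only the
  $i$-th coordinate, so $\iota_D$ identifies $h_D$ with the orthogonal sum of
  the $h_x$ for $x\in D$. In particular, $D$ is a simple zero.

  Now $V(\omega)$ is the orthogonal sum of the lines $T_xC$, so
  $\Lambda^nV(\omega)$ is the orthogonal sum of the lines
  $\Lambda^n\bigl(\bigoplus_{x\in D}T_xC\bigr)$. Hence
  \[
    \bigoplus_D\Lambda^n\iota_D\colon\
    V(\omega_n)=\bigoplus_D\Lambda^nT_D\Sym^nC
    \longrightarrow\Lambda^nV(\omega)
  \]
  is a bijective isometry. It commutes with $G$, because $\pi$ is defined
  over $k$ and the maps $\iota_D$ involve no choices. It therefore descends
  to the required isometry over $k$.
\end{proof}

\begin{proof}[Proof of \eqref{series} in case $g\geq1$]
  We first choose $\omega$ with only simple zeros. For $g=1$, a non-zero
  form has no zeros at all. For $g\geq2$, the canonical map of $C_{\kb}$ is an
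  embedding or a separable double cover of a rational normal curve
  \cite[IV.5.2 and IV.5.3]{Hartshorne}. A general hyperplane is transverse to
  the smooth image by Bertini's theorem and misses the branch points, so it
  pulls back to a reduced canonical divisor. As $k$ is infinite, there is
  such an $\omega$ defined over $k$.

  The form $q(\omega)$ has rank $2g-2$, and its class is a multiple of $H$ by
  Theorem~\ref{PH} applied to $C$. By Witt cancellation, it is isometric to
  the diagonal form with $g-1$ entries $1$ and $g-1$ entries $-1$.
  Theorem~\ref{PH}(a) and Proposition~\ref{prop:exterior} give
  \[
    \chi(\Sym^nC/k)=(-1)^nq(\omega_n)=(-1)^n\Lambda^nq(\omega),
  \]
  so \eqref{series} follows from \eqref{lambda}.
\end{proof}

\begin{proof}[Proof of \eqref{series} in case $g=0$]
  Here $\Sym^nC$ becomes $\PP^n$ over $\kb$, and \eqref{series} says that
  $\chi(\Sym^nC/k)=\chi(\PP^n/k)$. (Hoyois proved this for all Severi-Brauer
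  varieties, see \cite[Examples 1.6]{Levine}.) For odd $n$, both sides are
  multiples of $H$ by Theorem~\ref{PH}(b), and their ranks agree by base
  change to $\kb$. For $n=2m$, the complete linear system of
  $T_C^{\otimes m}$ defines a morphism $\PP^n_k\to\Sym^nC$. It is an
  isomorphism over $\kb$, and hence over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Let $a+b\epsilon$ be the coefficient of $t^n$ in
  $(1-t)^{g-1}(1-\epsilon t)^{g-1}$, computed over
  $\Z[\epsilon]/(\epsilon^2-1)$. By \eqref{series}, we have
  $\chi(\Sym^nC/k)=a\langle1\rangle+b\langle-1\rangle$. Substituting
  $\epsilon=1$ and $\epsilon=-1$ turns the series into $(1-t)^{2g-2}$ and
  $(1-t^2)^{g-1}$, so
  \[
    a+b=(-1)^n\binom{2g-2}{n},\qquad
    a-b=\begin{cases}
      (-1)^m\binom{g-1}{m}&\text{if }n=2m,\\
      0&\text{if $n$ is odd.}
    \end{cases}
  \]
  Solving for $a$ and $b$ gives the formula for odd $n$ and the second
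  formula for $n=2m$. In the first formula, the coefficients of
  $\langle1\rangle$ and $\langle-1\rangle$ have sum $\binom{2g-2}{n}$ and
  difference $\sum_{i=0}^m(-1)^i\binom gi=(-1)^m\binom{g-1}{m}$, so they are
  also $a$ and $b$.
\end{proof}

\begin{rem}
  For $g=n=2$, the only zero of $\omega_2$ is the divisor $\dv(\omega)$, and
  its index is $\Lambda^2H=\langle-1\rangle$. This agrees with the blow-up
  formula \cite[Proposition 1.4]{Levine}, since $\Sym^2C$ is the blow-up of
  the Jacobian of $C$ at a rational point.
\end{rem}

\section{Relation to the power structure}\label{sec:power}
Let $k$ have characteristic zero. The power structure $a_*$ of Pajwani and
P\'al \cite{PP} is determined by two rules: the map
$r\mapsto\sum_na_n(r)t^n$ takes sums in $\GW(k)$ to products, and
\[
  a_n(\langle c\rangle)=\langle c^n\rangle+\binom n2
  \bigl(\langle c\rangle+\langle2\rangle-\langle1\rangle
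  -\langle2c\rangle\bigr).
\]
The following consequence of Theorem~\ref{main}, also due to Br\"oring and
Viergever \cite[Section 3]{BV}, can be read off from \eqref{series}.

\begin{prop}
  Every smooth, projective curve $C$ over $k$ satisfies
  $\chi(\Sym^nC/k)=a_n(\chi(C/k))$ for all $n\geq0$.
\end{prop}

\begin{proof}
  The bracket above vanishes for $c=1$. It also vanishes for $c=-1$, because
  $\langle-1\rangle+\langle2\rangle$ represents $1$ and so equals
  $\langle1\rangle+\langle-2\rangle$. Hence
  $\sum_na_n(\langle\pm1\rangle)t^n=(1-\langle\pm1\rangle t)^{-1}$. Since
  $\chi(C/k)=(1-g)H$, the series $\sum_na_n(\chi(C/k))t^n$ is the right-hand
  side of \eqref{series}.
\end{proof}

\phantomsection
\noindent Keywords: quadratic Euler characteristic, symmetric powers,
Poincar\'e-Hopf Theorem\\
Mathematics Subject Classification: 14F42, 14N10, 11E81

\end{document}
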